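\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric string instantons in AdS$_5\times$S$^5$ background:\\[2mm]
classification and four-point functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Park and Shin showed that a Euclidean D1-brane on a great two-sphere of S$^5$ is 1/2-BPS. We determine all supersymmetric configurations of smooth closed D1-brane and $(p,q)$ string instantons in AdS$_5\times$S$^5$, for any genus, number of components and worldvolume flux. A single instanton is supersymmetric exactly when it wraps a special Legendrian surface. It is 1/2-BPS for a great sphere and 1/8-BPS otherwise. A supersymmetric collection lies on one geodesic of AdS$_5$ and preserves 2, 4, 6, 8, 12 or 16 supercharges. We then quantize the 1/2-BPS instanton at one loop and obtain its leading contribution to the four-point function of half-BPS operators of arbitrary weights in $\mathcal N=4$ super Yang-Mills theory. Once the string measure is normalized by the circular Wilson loop, no parameter is left. The result reproduces the coefficient and sign of the $e^{-2\sqrt\lambda}$ term given by localization for the integrated correlators $\langle 22kk\rangle$, for every $k$.
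\end{abstract}

\tableofcontents

\section{Introduction}

The open superstring analysis of D-branes in AdS$_5\times$S$^5$ \cite{SY} allows two 1/2-BPS objects that are points of AdS$_5$. One is the D(-1)-brane, whose dual is the Yang-Mills instanton \cite{BGKR}. The other is a Euclidean D1-brane inside S$^5$. Park and Shin \cite{PS} tested several embeddings of the latter and found that great two-spheres are 1/2-BPS. They left three questions open: whether surfaces of higher genus can be 1/2-BPS, which multiple instantons are supersymmetric, and what role these objects play.

Localization has since given a hint about the last question. The integrated four-point functions of $\mathcal N=4$ super Yang-Mills theory \cite{BCPW} contain terms of order $e^{-2\sqrt\lambda}$ at strong coupling \cite{DGW,HO}. Their modular completion has the exponents of $(p,q)$ string instantons \cite{DGWX}. To our knowledge, the prefactor has not been derived from the string, and the corresponding term in the unintegrated correlator is unknown. The closest computation is that of Barredo Mart\'inez \cite{BM} for the orbifold S$^5/\mathbf Z_L$. There the determinants around an orbifolded great sphere reproduce the twist dependence of a two-point function, while the integral over the AdS$_5$ position and the fermionic moduli is left unevaluated. One-loop instanton weights have been matched to localization in the ABJM theory \cite{GPM,BGT}, and an unstable worldsheet is known to account for an imaginary term in the latitude Wilson loop \cite{Drukker}.

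In this paper we address all three questions. We first solve the supersymmetry condition without an ansatz, with the result given in Table \ref{tab}. Special Legendrian surfaces appear in it, as they do for certain Wilson loops \cite{Mikhailov} and D5-brane probes \cite{CEPRV}; see \cite{DP} for supersymmetric worldsheets that end on the boundary. We then compute the contribution of the 1/2-BPS instanton to four-point functions, Eq.~(\ref{main}), and compare it with localization.

The classification is an exact statement about probe branes. The correlator is a leading order semiclassical result. It uses the normalization of the string path integral that was fixed on the disk in \cite{GT}, which we do not derive.

Sections \ref{bg} and \ref{action} describe the Killing spinors and the classical solutions. Section \ref{bps} contains the classification. The one-loop weight is evaluated in Sec.~\ref{loop} and the correlators in Sec.~\ref{corr}. Section \ref{disc} discusses what remains open.

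\section{Background and Killing spinors}
\label{bg}

We work in Euclidean signature and set the common radius to one,
\begin{align}
ds^2=\frac{dx^mdx^m+dz^2}{z^2}+ds^2_{S^5}\,,\qquad
T=\frac{\sqrt\lambda}{2\pi}\,,\qquad \lambda=4\pi g_sN\,,
\end{align}
where $T$ is the tension of the fundamental string. In the conventions of \cite{PS}, the Killing spinors are built from
\begin{gather}
\eta_+=z^{-1/2}U(\epsilon_++\Gamma_mx^m\epsilon_-)\,,\qquad
\eta_-=z^{1/2}\Gamma_zU\epsilon_-\,,\notag\\
\left(d+\tfrac14\omega^{ab}\Gamma_{ab}+\tfrac12e^a\Gamma_{za}\right)U=0\,.
\label{ks}
\end{gather}
The constant Weyl spinors $\epsilon_\pm$ have opposite chirality and make up 32 complex parameters.

No coordinates on S$^5$ are needed. Regard $\Gamma_z,\Gamma_1,\dots,\Gamma_5$ as the gamma matrices $\Gamma(v)$ of $\mathbf R^6$, and define a unit vector $X$ by $\Gamma(X)=U^{-1}\Gamma_zU$. Equation (\ref{ks}) gives $d\Gamma(X)=-e^aU^{-1}\Gamma_aU$. Hence $X$ is the position vector of S$^5\subset\mathbf R^6$, and $-U^{-1}\Gamma_aU$ represents the frame vector $e_a$.

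Let $\hat\gamma$ be the four dimensional chirality. We write
\begin{align}
\Gamma_m=\gamma_m\otimes1\,,\quad
\gamma_mx^m=\begin{pmatrix}0&x\\x^\dagger&0\end{pmatrix},\quad
\Gamma(v)=\hat\gamma\otimes\begin{pmatrix}0&\Sigma(v)\\\Sigma(v)^\dagger&0\end{pmatrix},
\end{align}
where $x$ is a quaternion in $2\times2$ form, and $\Sigma(v)$ is an antisymmetric matrix in $SU(4)$ for a unit vector $v$. To a point of AdS$_5$, and to an oriented three-plane $\xi\subset\mathbf R^6$ with orthonormal basis $v_1,v_2,v_3$, we attach the $4\times4$ matrices
\begin{align}
P=\frac1z\begin{pmatrix}z^2+|x|^2&x\\x^\dagger&1\end{pmatrix},\qquad
M(\xi)=\Sigma(v_1)\Sigma(v_2)^\dagger\Sigma(v_3)\,.
\label{PM}
\end{align}

The matrix $P$ is positive, and isometries act on it by $P\to gPg^\dagger$ with $g\in SL(2,\mathbf H)$. A point at distance $d$ from $(z,x)=(1,0)$ in the unit direction $n$ has $P=e^{d\,\hat n}$, where $\hat n$ is the $SO(5)$ gamma matrix along $n$.

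The matrix $M$ is symmetric, lies in $SU(4)$, and transforms as $M\to gMg^T$ under $SU(4)=Spin(6)$. This identifies the Grassmannian Gr of oriented three-planes with $SU(4)/SO(4)$. Choose $\mathbf R^3\subset\mathbf C^3$ to have $M=1$. Rotating its three axes by the phases $e^{i\theta_a}$ gives
\begin{align}
M=\diag\left(e^{i(\theta_1+\theta_2+\theta_3)},\,e^{i(\theta_1-\theta_2-\theta_3)},\,
e^{i(\theta_2-\theta_3-\theta_1)},\,e^{i(\theta_3-\theta_1-\theta_2)}\right).
\label{angles}
\end{align}
For a unit spinor $u$, the three-form $\Omega_u(\xi)=u^TM(\xi)u$ is invariant under the $SU(3)$ that fixes $u$. By (\ref{angles}), it is the normalized holomorphic volume form of that $SU(3)$ structure.

\section{Euclidean D1-brane and $(p,q)$ string}
\label{action}

By an instanton we mean a closed, connected, oriented, smoothly immersed surface that solves the equations of motion of
\begin{align}
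S=\frac{T}{g_s}\int d^2\zeta\sqrt{\det G+B^2}\,,\qquad B=2\pi\alpha'F_{12}\,,
\end{align}
where $G$ is the induced metric. The gauge field equation gives $B=\tan\beta\sqrt{\det G}$ with constant $\beta$ \cite{PS}. The variation with respect to the embedding is then proportional to that of the area, so the surface is minimal.

Let $f$ be the hyperbolic cosine of the AdS$_5$ distance from a fixed point. On a minimal surface $\nabla^2f=ef$, where $e\ge0$ is the trace of the pulled back AdS$_5$ metric. Integrating over the surface gives $e=0$. Every instanton therefore sits at a point of AdS$_5$ and wraps a minimal surface of S$^5$.

The flux will enter through
\begin{align}
t=\frac{\cos\beta}{1+\sin\beta}=|t|e^{i\varphi}\,.
\end{align}
For real magnetic flux, $t$ is positive. Fundamental string charge corresponds instead to imaginary flux. With $p/q$ units on each of $q$ D1-branes one has $\sin\beta=ig_s(p/q+C_{(0)})$ \cite{PS}. The parameter and the tension of a $(p,q)$ string are then
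\begin{align}
t=-i\,\frac{p+q\tau}{|p+q\tau|}\,,\qquad T_{p,q}=T|p+q\tau|\,,\qquad \tau=C_{(0)}+\frac{i}{g_s}\,,
\end{align}
with the fundamental string as the limit $p/q\to\infty$. We cover all cases at once by allowing any complex $t\ne0$.

\section{Supersymmetric instantons}
\label{bps}

At each point of the surface, let $\xi=X\wedge e_1\wedge e_2$ be the tangent plane of the cone over it. By Sec.~\ref{bg}, the $\kappa$-symmetry condition derived in \cite{PS} reads
\begin{align}
(1+\hat\gamma\sin\beta)(\epsilon_++\Gamma_mx^m\epsilon_-)=z\cos\beta\;\hat\gamma\,\Gamma(\xi)\,\epsilon_-\,.
\end{align}
With a second subscript for the eigenvalue of $\hat\gamma$, its two components are
\begin{align}
\epsilon_{++}+x\epsilon_{--}=tzM\epsilon_{-+}\,,\qquad
t(\epsilon_{+-}+x^\dagger\epsilon_{-+})=-zM^\dagger\epsilon_{--}\,.
\end{align}
We solve these for $\psi=(\epsilon_{++},-\epsilon_{--})$ in terms of $\chi=(\epsilon_{-+},\epsilon_{+-})$, and find
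\begin{align}
\psi=t\,\big(P\otimes M(\xi)\big)\,\chi\,,\qquad \psi,\chi\in\mathbf C^4\otimes\mathbf C^4\,.
\label{key}
\end{align}

Consider any finite collection of instantons, labeled by $j$. The preserved supercharges form the space $V$ of those $\chi$ for which the right hand side of (\ref{key}) is the same at all points of all components. Use an isometry to set $P_1=1$. Write $Z=e^{i\varphi_j}M(\xi)$, and let $Z_0$ be its value at one point of the first component. Then $\chi$ must be fixed by every operator
\begin{align}
\big(|t_j/t_1|P_j\big)\otimes\big(Z_0^{-1}Z\big)\,.
\end{align}
This is the product of a positive operator and a unitary operator that commute. It fixes a vector only if both factors do. Therefore
\begin{align}
V=V_H\otimes V_S\,,\qquad
V_H=\bigcap_j\ker\big(|t_j|P_j-|t_1|\big)\,,\qquad
V_S=\bigcap_{j,\xi}\ker(Z-Z_0)\,.
\label{factor}
\end{align}
The number of supercharges is the product $n_Hn_S$ of the two dimensions.

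We begin with the AdS$_5$ factor. If all components are at the same point, then $n_H=4$ when all $|t_j|$ agree, and $n_H=0$ otherwise. If they are not, a nonzero vector of $V_H$ is an eigenvector of every $\hat n_j$ with $d_j\ne0$. The relation $\{\hat n_i,\hat n_j\}=2n_i\cdot n_j$ then forces $n_i=\pm n_j$, so all components lie on one geodesic. Take it to be the $z$ axis, where $P=\diag(z,z,z^{-1},z^{-1})$. Up to reversal of the geodesic, we see that $V_H\neq0$ exactly when
\begin{align}
|t_j|\,z_j\ \text{ is independent of } j\,,
\label{geo}
\end{align}
and then $n_H=2$.

We turn to the S$^5$ factor. Each $Z$ is symmetric and unitary, so $Z\bar Z=1$. If $Zu=u'$ for all $Z$, then $Z\bar u'=\bar u$ for all $Z$. Thus $u\mapsto\overline{Zu}$ is an antilinear involution of $V_S$, and $V_S$ is the complexification of the real space
\begin{align}
V_{\mathbf R}=\{u:\ Zu=\bar u\ \text{ for all } Z\}\,.
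\end{align}
For a unit vector, the Cauchy-Schwarz inequality shows that $Zu=\bar u$ is equivalent to $u^TZu=1$, that is,
\begin{align}
\Omega_u(\xi)=e^{-i\varphi_j}\,.
\label{slag}
\end{align}
This is the special Lagrangian condition on the cone \cite{HL}. Hence $n_S\ge1$ exactly when all components are special Legendrian for one $SU(3)$ structure, with the phases (\ref{slag}).

The hermitian product $u^\dagger v=u^TZv$ is symmetric on $V_{\mathbf R}$, and hence real. For $n=2$ or $3$, we can therefore rotate $n$ orthonormal vectors of $V_{\mathbf R}$ into the last $n$ basis vectors. It follows that $n_S\ge n$ exactly when, after a common rotation,
\begin{align}
Z=Z'\oplus1_n\,,\qquad \det Z'=e^{4i\varphi_j}\,.
\end{align}
For $n=3$, this is (\ref{angles}) with all $\theta_a=\varphi_j$. For $n=2$, it says that $M=gg^T$ with $g=e^{i\varphi_j/2}h\oplus e^{-i\varphi_j/2}1_2$ and $h\in SU(2)$. On $\mathbf R^6=\mathbf R^2\oplus\mathbf R^4$, this $g$ rotates $\mathbf R^2$ by $\varphi_j$ and acts on $\mathbf R^4$ by $h$. So $\xi=\ell_{\varphi_j}\oplus L$, where $\ell_\varphi$ is the line at angle $\varphi$, and $L$ is a complex line for a fixed complex structure on $\mathbf R^4$. Finally, $n_S=4$ means that $Z$ is constant.

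Suppose that $n_S\ge2$. Then all planes $\xi$ of a given component contain a fixed unit vector $v$. With $f=v\cdot X$, this means $v=fX+\nabla f$. Differentiating and taking the normal part gives $\mathrm{II}(\nabla f,\cdot)=0$ for the second fundamental form. Since II is traceless, it vanishes wherever $\nabla f\ne0$, which excludes only the finitely many points with $X=\pm v$. The component is therefore a great sphere. Conversely, $M$ is constant on a great sphere.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cc|cc}
\hline
$n_S$ & planes $\xi$ & components & $n_H=4$ & $n_H=2$\\
\hline\hline
1 & $\Omega_u(\xi)=e^{-i\varphi}$ & special Legendrian & 4 & 2\\
2 & $\ell_\varphi\oplus L$ & great spheres & 8 & 4\\
3 & $e^{i\varphi}\mathbf R^3$ & great spheres & 12 & 6\\
4 & $M(\xi)=e^{-i\varphi}Z_0$ & great spheres & 16 & 8\\
\hline
\end{tabular}
\caption{\label{tab} All supersymmetric collections of instantons, with the number of supercharges. The value of $n_S$ is given by the last row whose condition holds for all components after a common rotation. Coincident instantons with equal $|t|$ have $n_H=4$. Separated instantons on a geodesic obeying (\ref{geo}) have $n_H=2$.}
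\end{center}
\end{table}

This completes the classification, which is collected in Table \ref{tab}. For a single instanton we conclude:
\begin{quote}
\emph{An instanton preserves 16 supercharges if it is a great sphere, exactly 4 if it is any other special Legendrian surface, and none otherwise.}
\end{quote}
So there is no 1/2-BPS instanton of positive genus, but there are many 1/8-BPS ones. The torus $(e^{ia},e^{ib},e^{-i(a+b)})/\sqrt3$ is the simplest. Immersed examples exist in every odd genus \cite{HK}, and embedded ones in large genus \cite{HPO}.

Every entry of the table is realized by two great spheres. At distance $d$ and relative angles $\theta_a$, they are supersymmetric exactly when $t_1/t_2$ is $e^{\pm d}$ times an entry of (\ref{angles}), and $n_S$ is the multiplicity of that entry. This extends the familiar rule for branes at angles \cite{BDL}. D1-branes with real flux cannot have $n_S=3$, because $\varphi=0$ makes the third row imply the fourth. Collections of $(p,q)$ strings have $|t|=1$ and must coincide in AdS$_5$.

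Two statements of \cite{PS} need to be amended. First, separation in AdS$_5$ need not break all supersymmetry. Two D1-branes on the same sphere with different magnetic fluxes preserve 8 supercharges at the distance $|\log(t_1/t_2)|$. Second, spheres in orthogonal three-planes, which are the configurations (i) and (ii) there, have relative matrix $M=\pm i$. They break all supersymmetry if both are D1-branes with real flux. The matrix for (ii) is $\pm\Gamma_{145}$ rather than $\Gamma_{45z}$, and the 1/4-BPS pair found there is (i) with (vi).

\section{Evaluation of one-loop weight}
\label{loop}

By the monotonicity formula, the great sphere has the least area among closed minimal surfaces of S$^5$. It therefore gives the leading instanton effect. We quantize it as a fundamental string, with action $4\pi T=2\sqrt\lambda$, and return to the D1-brane at the end of Sec.~\ref{corr}.

We use the prescription of \cite{GT}, which was applied to closed worldsheets in \cite{GPM}. A bosonic mode of eigenvalue $e$ contributes $e^{-1/2}$, and a fermionic mode contributes $e^{1/2}$. The products are zeta regularized with the AdS$_5$ radius set to one. The remaining ambiguity is a constant $C$ raised to the Euler number. For the circular Wilson loop the determinants give $(2\pi)^{-1/2}$, and agreement with $\langle W\rangle\simeq N\sqrt{2/\pi}\,\lambda^{-3/4}e^{\sqrt\lambda}$ fixes
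\begin{align}
C=\frac1{g_s}\sqrt{\frac{T}{2\pi}}\,.
\label{C}
\end{align}

The action \cite{MT} is $\frac T2\int\str(J_2\wedge*J_2)$ plus a Wess-Zumino term. The supertrace is normalized by $\str(E_aE_b)=\delta_{ab}$ on the translation generators. To second order in the fermions, $J_2=e+\frac12[D\theta,\theta]$ with $D_i=\nabla_i+\mathrm{ad}E_i$. Along S$^5$ the matrices $\rho_i=2\,\mathrm{ad}E_i$ obey $\{\rho_i,\rho_j\}=-2\delta_{ij}$. The kinetic term gives $\frac T4\str(\theta\rho^iD_i\theta)$. The Wess-Zumino term cancels this on the $\kappa$-gauge half of $\theta$ and doubles it on the physical half. The normal bundle of the great sphere is flat, so
\begin{align}
S_2=\frac T2\int_{S^2}\Big[\sum_{1}^{5}\phi\,\Delta\,\phi+\sum_{1}^{3}\phi\,(\Delta-2)\,\phi
+\str\theta\,(\rho^i\nabla_i-1)\,\theta\Big]\,.
\end{align}
Here $\Delta=-\nabla^2$, the two sums run over the normal directions in AdS$_5$ and S$^5$, and $\theta$ consists of eight two-component spinors. The spectra are
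\begin{align}
\Delta:&\quad l(l+1)\,, &&\text{degeneracy } 2l+1\,,\quad l\ge0\,,\notag\\
\Delta-2:&\quad (l-1)(l+2)\,, &&\text{degeneracy } 2l+1\,,\quad l\ge0\,,\\
\rho^i\nabla_i-1:&\quad \pm n-1\,, &&\text{degeneracy } 2n\,,\quad n\ge1\,.\notag
\end{align}
There are 3 negative bosonic modes, $5+9$ bosonic zero modes and 16 fermionic zero modes.

After the two signs of the fermionic spectrum are paired, each spectrum has the form $r^2-a^2$ with degeneracy $2r$, for $a=\frac12,\frac32,1$. Expanding the zeta function in $a^2$ shows that $\sum2r\log(r^2-a^2)$ equals $2a^2$ plus the separately regularized sums of $2r\log(r\pm a)$. Shifting the summation variable in these sums and writing $\Lambda=-4\zeta'(-1)$, we get
\begin{gather}
\log{\det}'\Delta=\Lambda+\tfrac12\,,\qquad
\log|{\det}'(\Delta-2)|=\Lambda+\tfrac92-3\log3\,,\notag\\
\log|{\det}'(\rho^i\nabla_i-1)|=\Lambda+2\,.
\end{gather}
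These enter with weights $-\frac52$, $-\frac32$ and $4$. The nonzero modes therefore give $3^{9/2}$ in absolute value. The fermions add no phase, since they come in eight identical copies.

To define the negative modes we give $T$ a small positive phase. A real saddle then contributes its full steepest descent integral, with a factor $i$ for each negative mode. The same happens in $\int_{S^3}e^{T\cos\theta}=4\pi^2I_1(T)/T$, whose subdominant term is $i^3(2\pi/T)^{3/2}e^{-T}$. The phase of our determinant is thus $-i$.

A collective coordinate $c$ with $\int\phi^2=\nu c^2$ has the measure $\sqrt{T\nu/2\pi}\,dc$. The five translations have $\nu=4\pi$. The nine rotations have $\nu=4\pi/3$, and the factor $3^{9/2}$ turns this into $4\pi$. The fermionic zero modes are the broken Killing spinors. Because the condition (\ref{key}) is the same at every point of the sphere, they lie everywhere in the physical half of $\theta$, and have $\nu=4\pi$ in the supertrace norm.

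All $14|16$ directions thus carry the same multiple of the supertrace metric. Let $d\mu_0$ be the invariant measure on the moduli space, normalized so that $e^{-\str v^2/2}$ has unit integral over a tangent space. The weight of the instanton is
\begin{align}
d\mathcal Z=-i\,C^2e^{-4\pi T}(4\pi T)^{(14-16)/2}\,d\mu_0
=-i\,\frac{2N^2}{\lambda^2}\,e^{-2\sqrt\lambda}\,d\mu_0\,.
\label{weight}
\end{align}

It remains to put coordinates on the moduli space. Let $\varepsilon$ be the $2\times2$ antisymmetric symbol and set $A=P(\varepsilon\oplus\varepsilon)$. This matrix is antisymmetric with unit Pfaffian. The spinors $\psi,\chi$ are the two odd blocks of $\mathfrak{sl}(4|4)$, and (\ref{key}) says that they preserve the orthosymplectic form built from $tA$ and $M$. The unbroken algebra is therefore $\mathfrak{osp}(4|4)$. The factor $t$ is removed by the outer automorphism that rescales $\psi$ and $\chi$ oppositely. This automorphism fixes both the supertrace and the operators considered below.

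The 16 supercharges with $\chi=0$ are broken and anticommute with each other. Acting with them gives the general point
\begin{align}
\mathcal G=\begin{pmatrix}1&\Theta\\0&1\end{pmatrix}
\begin{pmatrix}A&0\\0&M\end{pmatrix}
\begin{pmatrix}1&0\\\Theta^T&1\end{pmatrix},
\label{G}
\end{align}
where $\Theta$ is a $4\times4$ Grassmann matrix. Shifts of $\Theta$ are symmetries, so $d\mu_0$ does not depend on $\Theta$.

The invariant metric is $\frac14\str(\mathcal G^{-1}d\mathcal G)^2$. The factor $\frac14$ is fixed by $P=e^{d\,\hat n}$, or equally by (\ref{angles}). At $P=M=1$ and $\Theta=0$ its odd part is $\sum_a(d\Theta_{1a}d\Theta_{2a}+d\Theta_{3a}d\Theta_{4a})$, for which the Gaussian integral is $2^{-8}$. Hence
\begin{align}
d\mu_0=\frac{2^8}{(2\pi)^7}\,d\mathrm{vol}_{AdS}\;d\mathrm{vol}_{\rm Gr}\;d^{16}\Theta\,,\qquad
\mathrm{vol}(\mathrm{Gr})=\frac{\mathrm{vol}\,SO(6)}{(\mathrm{vol}\,SO(3))^2}=\frac{2\pi^5}{3}\,,
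\label{mu}
\end{align}
with $\int d^{16}\Theta\prod_a\Theta_{1a}\Theta_{2a}\Theta_{3a}\Theta_{4a}=1$. Both orientations of the sphere are included, since they belong to the same connected space Gr.

\section{Four-point functions and relation to localization}
\label{corr}

Let $O_k(x,y)$ be the half-BPS operator of dimension $k$ with null polarization $y$, normalized by $\langle O_kO_k\rangle=y_{12}^k/x_{12}^{2k}$, where $y_{ij}=y_i\cdot y_j$. Superconformal symmetry gives \cite{EPSS}
\begin{align}
\langle O_{k_1}O_{k_2}O_{k_3}O_{k_4}\rangle&=\text{free}+\mathcal R\,H\,,\notag\\
\mathcal R&=x_{13}^2x_{24}^2\Big[y_{12}^2y_{34}^2\,x_{14}^2x_{23}^2
+y_{12}y_{34}y_{14}y_{23}\big(x_{13}^2x_{24}^2-x_{12}^2x_{34}^2-x_{14}^2x_{23}^2\big)\Big]\notag\\
&\quad+\text{cyclic permutations of }(2,3,4)\,.
\label{R}
\end{align}

As for the D(-1)-brane \cite{BGKR}, the leading instanton term is $\int d\mathcal Z\,\Phi_{k_1}\Phi_{k_2}\Phi_{k_3}\Phi_{k_4}$. The profile $\Phi_k$ is minus the first order change of the action in the field sourced by $O_k$, and is of order $T/N$. Diagrams in which two insertions are joined, in the bulk or on the worldsheet, have fewer powers of $T$.

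The operator $O_k$ changes the metric of S$^5$ by \cite{LMRS,BCFM}
\begin{align}
\delta g_{S^5}=2k\,s\,g_{S^5}\,,\qquad
s=\frac{2^{k/2-2}(k+1)}{N\sqrt k}\,K^k\,(y\cdot X)^k\,,\qquad
K=\frac{z}{z^2+|x-x_0|^2}\,,
\end{align}
where $(z,x_0)$ is now the position of the instanton. Let $\Pi$ be the projector onto its three-plane. The average of $(y\cdot X)^k$ over the great sphere is $(y\Pi y)^{k/2}/(k+1)$ for even $k$, and zero for odd $k$. So for even $k$,
\begin{align}
\Phi_k\big|_{\Theta=0}=-2kT\int_{S^2}s=-\frac{\sqrt{k\lambda}}{N}\,K^k\,(2\,y\Pi y)^{k/2}\,.
\label{prof0}
\end{align}

Symmetry determines the dependence on $\Theta$. In analytic superspace \cite{Heslop}, $O_k(x,y)$ is attached to the $2|2$-plane $W$ spanned by the rows of $\diag(\mathcal X,\mathcal Y)$. Here $\mathcal X=(1_2,-x)$, and $\mathcal Y$ is a $2\times4$ matrix with Pl\"ucker vector $y$. The pairings are $\det\binom{\mathcal X_i}{\mathcal X_j}=x_{ij}^2$ and $\det\binom{\mathcal Y_i}{\mathcal Y_j}=y_{ij}$.

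Under the stabilizer of $W$, the operator transforms by a power of the superdeterminant on $W$. A generic form $\mathcal G$ splits $\mathbf C^{4|4}$ into $W$ and its orthogonal complement, so this stabilizer has an open orbit in the complexified moduli space. The profile is therefore unique up to a constant, and is proportional to $\sdet(\mathcal G|_W)^{-k/2}$. In particular it vanishes identically for odd $k$.

To evaluate it, note that $\mathcal XA\mathcal X^T=K^{-1}\varepsilon$, and put $m=\mathcal YM\mathcal Y^T$. At $M=1$, split $y$ into self-dual and anti-self-dual parts. Then $\det m=y_+^2+y_-^2$ and $0=y\cdot y=y_+^2-y_-^2$. Thus $\det m=2\,y\Pi y$, up to a convention dependent sign that cancels among four operators.

Let $\tilde{\mathcal Y}$ be the $2\times4$ matrix with the dual Pl\"ucker vector, so that $\tilde{\mathcal Y}\mathcal Y^T=0$, and put $\tilde m=\tilde{\mathcal Y}M^{-1}\tilde{\mathcal Y}^T$. Then
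\begin{align}
M-M\mathcal Y^Tm^{-1}\mathcal YM=\tilde{\mathcal Y}^T\tilde m^{-1}\tilde{\mathcal Y}\,,\qquad \det\tilde m=\det m\,.
\end{align}
The first identity is checked by acting on the columns of $\mathcal Y^T$ and $M^{-1}\tilde{\mathcal Y}^T$. The second is Jacobi's identity for complementary minors. Using them in (\ref{G}), we obtain
\begin{align}
\sdet(\mathcal G|_W)=\frac{(K^{-1}+b)^2}{\det m}\,,\qquad
b=(\vartheta\,\tilde m^{-1}\vartheta^T)_{12}\,,\qquad
\vartheta=\mathcal X\Theta\tilde{\mathcal Y}^T\,.
\end{align}
Each profile depends on only four Grassmann variables, so the integral over $\Theta$ selects the top term of all four profiles. With $\vartheta^4=\vartheta_{11}\vartheta_{21}\vartheta_{12}\vartheta_{22}$ we have $b^2=2\vartheta^4/\det m$, and the top term is
\begin{align}
\Phi_k\big|_{\vartheta^4}=-\frac{\sqrt\lambda}{N}\,k^{3/2}(k+1)\,K^{k+2}\,(2\,y\Pi y)^{k/2-1}\,\vartheta^4\,.
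\label{top}
\end{align}

The integral $\int d^{16}\Theta\prod_i\vartheta_i^4$ is the determinant of the $16\times16$ matrix with blocks $\mathcal X_i\otimes\tilde{\mathcal Y}_i$. Bring the four $\mathcal X_i$ to the form $(1,0)$, $(0,1)$, $(1,1)$, $(1,\diag(w,\bar w))$, and do the same for the $\tilde{\mathcal Y}_i$ with eigenvalues $\alpha,\bar\alpha$. The determinant becomes $\pm(w-\alpha)(w-\bar\alpha)(\bar w-\alpha)(\bar w-\bar\alpha)$, which is $\pm\mathcal R$ in this frame. The sign is positive, as one sees by taking $\mathcal X_1=\mathcal X_3=\tilde{\mathcal Y}_1=\tilde{\mathcal Y}_2=(1,0)$ and the other four matrices equal to $(0,1)$.

Combining (\ref{weight}), (\ref{mu}) and (\ref{top}), we arrive at
\begin{align}
\boxed{\;H_{\rm inst}=-\frac{8i\,e^{-2\sqrt\lambda}}{3\pi^2N^2}\,
\prod_{i=1}^4k_i^{3/2}(k_i+1)\;D_{k_1+2,\dots,k_4+2}\;
\Big\langle\prod_{i=1}^4(2\,y_i\Pi y_i)^{k_i/2-1}\Big\rangle_{\rm Gr}\;}
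\label{main}
\end{align}
when all $k_i$ are even. If any $k_i$ is odd, there is no term at this order. Here $D_{\Delta_1\dots\Delta_4}=\int d^4x_0\,dz\,z^{-5}\prod_iK_i^{\Delta_i}$, and the bracket is the normalized average over three-planes. Corrections are of relative order $\lambda^{-1/2}$, and the phase refers to $\mathrm{Im}\,\lambda\to0^+$. For the stress tensor multiplet the result is
\begin{align}
H^{2222}_{\rm inst}=-\frac{640\,i}{N^2}\,e^{-2\sqrt\lambda}\,\frac{\bar D_{4444}}{(x_{13}^2x_{24}^2)^4}\,,
\end{align}
in terms of the standard function $\bar D_{4444}=\frac{108}{5\pi^2}(x_{13}^2x_{24}^2)^4D_{4444}$.

We now test (\ref{main}). For $\langle O_2O_2O_kO_k\rangle$ write $H=y_{34}^{k-2}h$. The planar localization result of \cite{BCPW} can be stated as
\begin{align}
\mathcal I_k&\equiv-\frac{x_{23}^4x_{24}^4x_{34}^{2k}}{2\pi^2}\int d^4x_1\,h
=\frac{2k}{N^2}\,(F_1-F_k)\,,\notag\\
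F_\nu&=\int_0^\infty\frac{w\,dw}{\sinh^2w}\,J_\nu\Big(\frac{\sqrt\lambda\,w}{\pi}\Big)^2.
\label{loc}
\end{align}
In this normalization the supergravity correlator gives $\mathcal I_k=(k-1)/N^2$.

On the string side we need the average in (\ref{main}) for even $l=k-2$. Take two independent points $X,X'$ on a random great sphere. Then $X$ is uniform on S$^5$, and $X\cdot X'$ is uniform on $[-1,1]$. By the Funk-Hecke formula, averaging a degree $l$ harmonic over $X'$ multiplies it by
\begin{align}
\frac{1}{2\,C_l^{(2)}(1)}\int_{-1}^1C_l^{(2)}(c)\,dc=\frac{3}{(l+1)(l+3)}\,,
\end{align}
where $C_l^{(2)}$ is a Gegenbauer polynomial. The average of $(y_3\cdot X)^l(y_4\cdot X)^l$ over S$^5$ is $2^{1-l}y_{34}^l/[(l+1)(l+2)]$. Multiplying these two results by $2^l(l+1)^2$ gives
\begin{align}
\big\langle(2\,y_3\Pi y_3)^{l/2}(2\,y_4\Pi y_4)^{l/2}\big\rangle_{\rm Gr}=\frac{6\,y_{34}^{\,l}}{k(k+1)}\,,
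\end{align}
and therefore
\begin{align}
h_{\rm inst}=-\frac{1152\,i\,k^2(k+1)}{\pi^2N^2}\,e^{-2\sqrt\lambda}\,D_{4,4,k+2,k+2}\,.
\end{align}
The integral over $x_1$ follows from $\int d^4x_1K_1^4=\pi^2/6$ and the three-point integral \cite{FMMR}
\begin{align}
\int\frac{d^4x_0\,dz}{z^5}\,K_2^4K_3^{k+2}K_4^{k+2}=\frac{\pi^2}{12\,k(k+1)}\,\frac{1}{x_{23}^4x_{24}^4x_{34}^{2k}}\,.
\end{align}
Including the vanishing for odd $k$, the instanton gives
\begin{align}
\mathcal I_k^{\rm inst}=\frac{4ik}{N^2}\,\big(1+(-1)^k\big)\,e^{-2\sqrt\lambda}\,.
\label{pred}
\end{align}

On the gauge theory side, the Mellin transforms of $J_\nu^2$ and $1/\sinh^2w$ give, for $1<\mathrm{Re}\,s<3$,
\begin{align}
F_\nu=\int\frac{ds}{2\pi i}\Big(\frac{\sqrt\lambda}{\pi}\Big)^{s-1}
\frac{2^{1-2s}\,\Gamma(s)\Gamma(s+1)\zeta(s)\,\Gamma(\nu+\frac{1-s}2)}
{\Gamma(\frac{1+s}2)^2\,\Gamma(\nu+\frac{1+s}2)}\,.
\end{align}
Moving the contour to the left, we find $F_\nu\sim\frac1{2\nu}-\lambda^{-1/2}+\sum_{n\ge1}a_n\lambda^{-n-1/2}$, with
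\begin{align}
a_n&=(-1)^{\nu+1}\,\frac{4^n\zeta(2n+1)\,\Gamma(n+\frac12)^2\,\Gamma(n+\frac12+\nu)\,\Gamma(n+\frac12-\nu)}{\pi^2\,\Gamma(2n)}\notag\\
&=(-1)^{\nu+1}\,\frac4\pi\,\frac{(2n)!}{2^{2n+1}}\,\big(1+O(1/n)\big)\,.
\end{align}
The leading singularity in the Borel sum of $F_1-F_k$ is thus that of
\begin{align}
\frac4\pi\big(1+(-1)^k\big)\int_0^\infty\frac{e^{-2\sqrt\lambda\,v}\,dv}{1-v^2}\,.
\end{align}
For $\mathrm{Im}\,\lambda\to0^+$ the contour passes below $v=1$, and the sum acquires the imaginary part $-2i(1+(-1)^k)e^{-2\sqrt\lambda}$. The exact function (\ref{loc}) is real, so its nonperturbative part must contain the opposite term; for $k=2$ this is the correction found in \cite{DGW,HO}. Multiplying that term by $2k/N^2$ gives precisely (\ref{pred}). The power of $\lambda$, the dependence on $k$, the numerical coefficient and the sign all agree.

Finally, the prefactor of (\ref{main}) does not depend on the coupling, and $N$ and the $O_k$ are invariant under $SL(2,\mathbf Z)$. Duality then gives the contribution of a $(p,q)$ string with coprime charges by the replacement
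\begin{align}
2\sqrt\lambda\ \longrightarrow\ 4\pi T_{p,q}=4\,|p+q\tau|\sqrt{\frac{\pi N}{\mathrm{Im}\,\tau}}\,.
\end{align}
The pairs $\pm(p,q)$ are counted once, since they differ only by orientation. For the D1-brane at $C_{(0)}=0$, this exponent is the action $4\sqrt{\pi N/g_s}$ of \cite{PS}. Summing over the charges reproduces the singly wrapped terms in the leading nonperturbative part of the integrated correlator, Eq.~(1.13) of \cite{DGWX}.

\section{Discussion}
\label{disc}

The 1/2-BPS instanton of \cite{PS} is the only one of its kind, and together with its $SL(2,\mathbf Z)$ images it accounts for the leading exponentially small terms of the integrated correlator at large $N$. The constant (\ref{C}) was fixed by an open string observable, so the agreement in Sec.~\ref{corr} is also an independent test of that normalization on a closed worldsheet.

Equation (\ref{main}) contains more than localization has tested here. It gives the full dependence on positions and polarizations, for arbitrary weights. It also implies a selection rule. The map $\Pi\to1-\Pi$ preserves the average and reverses the sign of each $y_i\Pi y_i$. The leading term therefore vanishes unless $k_1+k_2+k_3+k_4$ is a multiple of four.

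Several cases are not covered. We have classified smooth closed surfaces, and not networks in which $(p,q)$ strings meet along junctions. We have not evaluated multiple covers of the sphere, which should produce the terms $e^{-2n\sqrt\lambda}$ with $n>1$. Nor have we computed the weight of the 1/8-BPS instantons. The Legendrian torus has area $4\pi^2/\sqrt3$, so its action is smaller than that of two spheres. No such exponent occurs in (\ref{loc}), and it would be interesting to know whether it appears in the unintegrated correlator.

\end{document}
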